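# Borel uniformization of regular tree relations is undecidable and depends on set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular specification is a relation between infinite trees that is definable in monadic second-order logic. Its synthesis problem asks for a uniformization by a function from a given class. We show that no algorithm separates the specifications uniformized by a deterministic top-down tree transducer from those without any Borel uniformization. Thus, synthesis is undecidable for every class in between. The reason is that regular specifications simulate arbitrary Boolean combinations of effectively coanalytic relations. It follows that synthesis of computable functions is $\Pi^1_2$-complete. We also give a specification for which the existence of a continuous, or of a Borel, uniformization is independent of ZFC, and one that has a continuous uniformization if and only if $0^\sharp$ exists.

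## 1 Introduction

This paper is about the synthesis of functions on infinite trees from regular specifications. Church [6] asked whether one can decide if a specification over infinite words has an implementation that produces its output on the fly. Büchi and Landweber [4] showed that, for monadic second-order logic (MSO), the question is decidable, the underlying game is determined, and finite memory suffices. All three statements remain true if the implementation may delay its output arbitrarily, that is, if it is any continuous function [12, 13].

For trees, less is possible. Löding and Winter [16] showed that it is undecidable whether an automatic relation on finite trees is uniformized by a deterministic top-down tree transducer. Winter [22] therefore proposed to restrict the implementation further, by bounding the distance between its origins and those of the specification. On infinite trees, some MSO-definable relations have no MSO-definable uniformization [5, 10].

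Undecidability for transducers could be an artefact of a weak machine model, which cannot coordinate its work on different branches. This suggests going in the opposite direction and admitting every computable function, as Filiot and Winter [7] do for infinite words. One may go further and admit every continuous or every Borel function. The question is then purely topological, and the specification still belongs to a decidable logic [20].

Our contribution is to show that no such relaxation helps, and to determine how hard the problem becomes. Undecidability holds for all classes between transducers and Borel functions at once. Moreover, every Boolean combination of $\Pi^1_1$ relations can be turned into a regular specification with the same behaviour with respect to computable, continuous, Baire class $\alpha$ and Borel uniformization. As a consequence, whether one fixed tree automaton has an implementation can be changed by forcing, and its synthesis game can be undetermined.

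The closest results known to us concern much stronger formalisms. Finkel [8, 9] obtained independence results for one-counter automata on infinite words, whose universality problem is already undecidable. Our use of thin coanalytic sets and of analytic determinacy follows his. Adams and Kechris [1] showed that Borel uniformizability is $\Sigma^1_2$-complete for arbitrary closed relations on the Baire space. Our fixed-point lemma is a form of Kleene's recursion theorem; Arnold and Niwiński [2] apply a similar contraction argument to tree languages. A counter machine is run jointly by two players in parameterized synthesis [3].

Section 2 fixes terminology. Section 3 describes how computations are encoded in trees. Section 4 proves the simulation and derives our main result, Theorem 16.

## 2 Preliminaries

**Trees and specifications.** Nodes are words over $\{0,1\}$, and $\sqsubseteq$ is the prefix order. A *tree* is a set of nodes, or equivalently a $\{0,1\}$-labelling of the infinite binary tree. The set of trees is $\mathbb T$. The subtree of $t$ at $u$ is $t|_u=\{w\mid uw\in t\}$. For a tree or tuple of trees $t$, we write $t{\upharpoonright}n$ for its restriction to the nodes of length less than $n$.

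Let $v_0,v_1,\dots$ list the nodes by length and, within each length, from left to right. This identifies $\mathbb T$ with the Cantor space $2^\omega$.

A subset of $\mathbb T^k$ is *regular* if it is MSO-definable, or equivalently recognized by a parity tree automaton. A *specification* is a relation $R\subseteq\mathbb T\times\mathbb T$. A *uniformizer* of $R$ is a function $f\colon\mathbb T\to\mathbb T$ with $(t,f(t))\in R$ for all $t\in\mathbb T$. All regular specifications that we construct are total, so their domains play no role.

**Implementations.** A function on trees is *computable* if a Turing machine reading the input bits writes the output bits one after another. It is of *Baire class* $\alpha$ if preimages of open sets are in $\mathbf\Sigma^0_{\alpha+1}$, and *Borel* if they are Borel sets.

A *deterministic top-down tree transducer* (DTDTT) has finitely many states and, for each state $q$ and label $a$, one rule
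$$q(a(x_0,x_1))\to w[q_1(x_{j_1}),\dots,q_n(x_{j_n})],$$
where $w$ is a finite context. We only consider transducers that produce a complete infinite tree on every input. Their functions are computable, hence continuous.

**Decision problems.** For a class $\mathcal C$ of functions, the *$\mathcal C$-uniformization problem* asks whether a given regular specification has a uniformizer in $\mathcal C$.

The *synthesis game* for $R$ is played by In and Out. In each round, In reveals the next level of an input tree. Then Out either passes or reveals the next level of an output tree. Out wins if she reveals infinitely many levels and the resulting pair is in $R$. She has a winning strategy exactly if $R$ has a continuous uniformizer.

**Descriptive set theory.** We use [15, 19] for standard facts. The symbols $\Sigma^1_n$ and $\Pi^1_n$ denote the effective (lightface) classes, while *coanalytic* allows real parameters. Coanalytic sets are closed under countable unions, countable intersections and Borel preimages. The class $\Pi^1_1$ is effectively closed under number quantifiers and computable preimages. Regular sets are uniformly $\Sigma^1_2$, since acceptance asks for a run that is accepting on all branches. By complementation they are also uniformly $\Pi^1_2$.

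**Theorem 1 (normal form, [19]).** *For every coanalytic $B\subseteq\mathbb T^k$ there are prefix-closed sets $T(t)\subseteq\mathbb N^*$, for $t\in\mathbb T^k$, such that:*

- *$t\in B$ if and only if $T(t)$ has no infinite branch;*
- *whether $s\in T(t)$ depends only on $s$ and $t{\upharpoonright}|s|$.*

*If $B$ is $\Pi^1_1$, this dependence is computable, uniformly in an index of $B$.*

A set is *thin* if it contains no homeomorphic copy of the Cantor space. Thin analytic sets are countable. Let $\omega_1^L$ be the first uncountable ordinal of the constructible universe $L$.

**Theorem 2 (Guaspari, Kechris, Sacks; see [14]).** *There is a $\Pi^1_1$ set $C_1\subseteq\mathbb T$ for which ZFC proves that $C_1$ is thin, and that $C_1$ is countable if and only if $\omega_1^L$ is countable.*

In a *Gale–Stewart game*, players I and II alternately choose bits, and a payoff set says which infinite plays II wins. The game is *determined* if one player has a winning strategy. The existence of $0^\sharp$ is a large cardinal hypothesis; it implies the consistency of ZFC.

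**Theorem 3 (Martin [17], Harrington [11]; see also [21]).** *There is a Gale–Stewart game with a $\Sigma^1_1$ payoff set that is determined if and only if $0^\sharp$ exists.*

## 3 Encoding computations in specifications

An MSO formula can describe one step of a computation, but cannot check a whole computation. We obtain the missing induction from the topology of the implementation. To this end, we store information in a form that a Borel function can copy but cannot negate.

**Cells.** Let $W$ be the regular set of trees that contain no infinite $\sqsubseteq$-chain. For $s=(s_1,\dots,s_n)\in\mathbb N^*$, put $c(s)=0^{s_1}1\cdots0^{s_n}1$. The map $c$ preserves and reflects the prefix order. Hence, for prefix-closed $T\subseteq\mathbb N^*$,
$$c(T)\in W\iff T\text{ has no infinite branch}.\tag{1}$$
In particular, $W$ is $\Pi^1_1$ and not analytic.

**Example 4.** The specification "$A\in W$ iff $P\in W$" is uniformized by the identity. The specification "$A\in W$ iff $P\notin W$" is total, but has no Borel uniformizer $F$. Otherwise $W=F^{-1}(\mathbb T\setminus W)$ would be analytic.

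Fix $r\ge1$. For $0\le i\le r$ and a node $u=u_1\cdots u_n$, let
$$\mathrm{pos}(i,u)=0u_1\,0u_2\cdots0u_n\;10^i1 .$$
These nodes are pairwise incomparable. An *entry* is a pair $(i,u)$ with $1\le i\le r$. The *cell* of an entry $e$ in a tree $A$ is the subtree $A|_{\mathrm{pos}(e)}$. Every tree $A$ encodes a tree $A^\circ$ and a set $\langle A\rangle$ of entries:
$$A^\circ=\{u\mid \mathrm{pos}(0,u)\in A\},\qquad \langle A\rangle=\{e\mid A|_{\mathrm{pos}(e)}\in W\}.$$
In formulas, we treat a set of entries as an $r$-tuple of trees.

**Lemma 5.** *For every MSO formula $\psi$, the relation $\{(A,P)\mid\psi(A^\circ,P^\circ,\langle A\rangle,\langle P\rangle)\}$ is effectively regular.*

*Proof.* Relativize $\psi$ to the copy $\{00,01\}^*$ of the binary tree, in which the successors of $w$ are $w00$ and $w01$. Replace "$w\in A^\circ$" by "$w11\in A$". Replace "$(i,w)\in\langle A\rangle$" by "$A|_{w10^i1}\in W$". Do the same for $P$. ∎

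The next lemma says that cells can hold any coanalytic information, including information about the tree in which they occur.

**Lemma 6.** *For each entry $e$, let $B_e\subseteq\mathbb T^k\times\mathbb T$ be coanalytic. There is a continuous $g\colon\mathbb T^k\to\mathbb T$ such that, for all $t=(t_1,\dots,t_k)$,*
$$g(t)^\circ=t_1\qquad\text{and}\qquad\langle g(t)\rangle=\{e\mid(t,g(t))\in B_e\}.$$
*If the sets $B_e$ are $\Pi^1_1$ uniformly in $e$, then $g$ is computable.*

*Proof.* Let $T_e$ be given by Theorem 1 for $B_e$. We define $A=g(t)$ by the conditions
$$\mathrm{pos}(0,u)\in A\iff u\in t_1,\qquad\quad \mathrm{pos}(e)\,c(s)\in A\iff s\in T_e(t,A).$$
No other node belongs to $A$. Different conditions concern different nodes.

The node $\mathrm{pos}(e)\,c(s)$ has length greater than $|s|$, whereas its condition depends only on $(t,A){\upharpoonright}|s|$. So this is a definition by recursion on the length of nodes, and $A{\upharpoonright}n$ is determined by $t{\upharpoonright}n$. Thus $g$ is continuous, and it is computable in the effective case.

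The cell of $e$ in $A$ is $c(T_e(t,A))$. By (1), it belongs to $W$ exactly if $(t,A)\in B_e$. ∎

**Logs.** We use deterministic counter machines with one-way input and output. Such a machine $M$ has states $\mathbb Z/m\mathbb Z$, starts in state $0$ with all counters zero, and runs forever on an input $(x,y)\in\mathbb T^2$. Each state carries one instruction, which also determines the next state:

- increment a counter;
- decrement a counter if it is positive, and branch on whether it was;
- read the next bit of $x$ and the next bit of $y$, and branch on them;
- write a bit.

We assume that the first instruction is an increment. Since counter machines simulate Turing machines [18], every computable $\Phi\colon\mathbb T^2\to\mathbb T$ is computed by such a machine.

Each step belongs to one *track*. For each counter there is a track for its increments and a track for its successful decrements. There are three further tracks, for failed decrements, reads and writes. We identify $\{1,\dots,r\}$ with the set of triples $(\tau,d,b)$, where $\tau$ is a track, $d\in\mathbb Z/m\mathbb Z$ and $b\in\{0,1\}$.

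Suppose that step $n\ge0$ leads from state $q$ to state $q'$, belongs to track $\tau$, and is preceded by $j$ steps of that track. Its entry is
$$e_n(x,y)=\big((\tau,\,q'-q,\,b),\;v_j\big),$$
where $b$ is the bit written, or $0$ if none is written. These entries are pairwise distinct. For $n\le\omega$, the *log* of length $n$ is
$$\Lambda_n(x,y)=\{e_i(x,y)\mid i<n\}.$$

**Lemma 7.** *From $M$ one can construct an MSO formula $\mathrm{Next}(x,y,D,D')$ that is false for infinite $D$ and satisfies, for all $n<\omega$,*
$$\mathrm{Next}(x,y,\Lambda_n(x,y),D')\iff D'=\Lambda_{n+1}(x,y).$$
*If $M$ computes $\Phi$, then $\Phi(x,y)$ is MSO-definable from $\Lambda_\omega(x,y)$.*

*Proof.* In a finite log, each track occupies a set of nodes $\{v_0,\dots,v_{j-1}\}$. We first define its next free node $v_j$. Consider the $\sqsubseteq$-minimal unoccupied nodes. They have length $|v_j|$ or $|v_j|+1$, and the rightmost has length $|v_j|$. So $v_j$ is the leftmost of them whose length has the same parity as that of the rightmost. This is expressible in MSO.

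The information needed for the next step is also definable:

- The current state is the sum of the components $d$ of all entries. MSO can count a finite set modulo $m$ along the lexicographic order.
- A counter is zero exactly if its two tracks occupy the same nodes.
- The next input bits are the labels of $x$ and $y$ at the next free node of the read track.

The formula $\mathrm{Next}$ says that $D$ is finite and that $D'$ consists of $D$ and the entry so determined. Finally, $\Phi(x,y)$ is the set of nodes that carry an entry of the write track with $b=1$. ∎

## 4 Decision problems for regular specifications

We begin with our main technical lemma, on which all proofs in this section rest.

**Regular specifications simulate effective ones.** Let $M$ be a counter machine and $\mathrm{Goal}(D)$ an MSO formula. The specification $R(M,\mathrm{Goal})$ consists of the pairs $(A,P)$ that satisfy at least one of
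$$\text{(i) }\ \langle A\rangle\not\subseteq\langle P\rangle,\qquad\text{(ii) }\ \mathrm{Next}(A^\circ,P^\circ,\langle A\rangle,\langle P\rangle),\qquad\text{(iii) }\ \mathrm{Goal}(\langle A\rangle).$$
Think of $\langle P\rangle$ as the entries proposed by Out, and of $\langle A\rangle$ as those acknowledged by In. Player In may acknowledge only what is proposed. Until the goal is met, Out has to propose one more step.

This specification is regular by Lemma 5. It is also total. If $\langle A\rangle\ne\emptyset$, the tree $P=\{0,1\}^*$ satisfies (i). Otherwise, any $P$ with $\langle P\rangle=\{e_0\}$ satisfies (ii).

**Lemma 8.** *Let $R=R(M,\mathrm{Goal})$.*

1. *There is a computable $H\colon\mathbb T^2\to\mathbb T$ such that $\mathrm{Goal}(\Lambda_\omega(A^\circ,y))$ implies $(A,H(y,A))\in R$.*
2. *Let $F$ be a Borel uniformizer of $R$. There is a continuous $g\colon\mathbb T\to\mathbb T$ such that, for every $x$ and for $y=F(g(x))^\circ$, the formula $\mathrm{Goal}(\Lambda_n(x,y))$ holds for some $n\le\omega$. If $F$ is computable, so is $g$.*

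*Proof.* (1) Write $e_n$ and $\Lambda_n$ for the entries and logs on input $(A^\circ,y)$. The condition
$$\exists n\ \big(e=e_n\text{ and }\Lambda_n\subseteq\langle A\rangle\big)$$
on $(y,A)$ is $\Pi^1_1$, uniformly in $e$. By Lemma 6 there is a computable $H$ such that $P=H(y,A)$ satisfies
$$P^\circ=y,\qquad\langle P\rangle=\{e_n\mid\Lambda_n\subseteq\langle A\rangle\}.$$
Assume that (i) fails, so that $\langle A\rangle\subseteq\langle P\rangle$.

Suppose that some $e_n$ is missing from $\langle A\rangle$, and take the least such $n$. Then $\langle P\rangle=\Lambda_{n+1}$, hence $\langle A\rangle=\Lambda_n$, and (ii) holds. If no $e_n$ is missing, then $\langle A\rangle=\langle P\rangle=\Lambda_\omega$, and (iii) holds by assumption.

(2) Let $B_e$ be the set of pairs $(x,A)$ such that, for $y=F(A)^\circ$,
$$\exists n\ \big(e=e_n(x,y)\text{ and }\Lambda_{n+1}(x,y)\subseteq\langle F(A)\rangle\big).$$
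This is the preimage of a $\Pi^1_1$ set under the Borel map $(x,A)\mapsto(x,F(A))$. So $B_e$ is coanalytic, and it is uniformly $\Pi^1_1$ if $F$ is computable. Let $g$ be given by Lemma 6.

Fix $x$, and put $A=g(x)$, $P=F(A)$ and $y=P^\circ$. Then $A^\circ=x$. Let $n\le\omega$ be largest with $\Lambda_n(x,y)\subseteq\langle P\rangle$. By the choice of $g$,
$$\langle A\rangle=\Lambda_n(x,y).$$
So (i) fails. If $n=\omega$, then (ii) fails because $\langle A\rangle$ is infinite. If $n<\omega$, then (ii) fails because $e_n(x,y)\notin\langle P\rangle$. Since $(A,P)\in R$, condition (iii) holds. ∎

Call a relation $S\subseteq\mathbb T^2$ *effective* if $S=\Phi^{-1}(K)$ for a computable $\Phi\colon\mathbb T^2\to\mathbb T$ and a regular $K\subseteq\mathbb T$.

Every Boolean combination of $\Pi^1_1$ relations $B_1,\dots,B_j$ is effective, uniformly in their indices. Indeed, take $T_1,\dots,T_j$ from Theorem 1 and put
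$$\Phi(x,y)=\bigcup_{i=1}^j 0^i1\,c(T_i(x,y)).$$
For $K$, take the same Boolean combination of the conditions "$t|_{0^i1}\in W$".

**Theorem 9.** *From an effective relation $S$ one can compute a total regular specification $R$ with the following property. If $\mathcal C$ is the class of computable, continuous, Baire class $\alpha$, or Borel functions, then $R$ has a uniformizer in $\mathcal C$ if and only if $S$ has one.*

*Proof.* Let $S=\Phi^{-1}(K)$ and let $M$ compute $\Phi$. Let $\mathrm{Goal}(D)$ say that $D$ is infinite and that the tree defined from $D$ in Lemma 7 belongs to $K$. Then $\mathrm{Goal}(\Lambda_n(x,y))$ holds exactly if $n=\omega$ and $(x,y)\in S$. Put $R=R(M,\mathrm{Goal})$.

If $f$ uniformizes $S$, then $A\mapsto H(f(A^\circ),A)$ uniformizes $R$, by Lemma 8(1). If $F\in\mathcal C$ uniformizes $R$, then $x\mapsto F(g(x))^\circ$ uniformizes $S$, by Lemma 8(2). Both constructions preserve membership in $\mathcal C$. ∎

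For instance, let $S$ require that $y$ is the characteristic sequence of the halting problem. Then $R$ has a continuous uniformizer but no computable one. Next, for a computable ordinal $\alpha$, let $S$ be the graph of the characteristic function of a hyperarithmetical set outside $\mathbf\Sigma^0_{\alpha+1}$. Then $R$ has a Borel uniformizer but none of Baire class $\alpha$.

**Undecidability.** For a finite computation, a transducer can take the place of $H$.

**Proposition 10.** *From a counter machine $M$ without read instructions and a state $q$, one can compute a total regular specification $R$ such that:*

- *if $M$ reaches $q$, then $R$ is uniformized by a DTDTT;*
- *otherwise, $R$ has no Borel uniformizer.*

*Proof.* Let $\mathrm{Goal}(D)$ say that $D$ is finite and that the components $d$ of its entries sum to $q$. Put $R=R(M,\mathrm{Goal})$. If $M$ never reaches $q$, then no log satisfies $\mathrm{Goal}$, and Lemma 8(2) excludes a Borel uniformizer.

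Suppose that $M$ is in state $q$ after $N$ steps. Given $A$, define $P$ as follows. For each $n<N$, the cell of $e_n$ in $P$ is a fixed finite context with $n+1$ holes, filled with
$$A|_{\mathrm{pos}(e_0)},\ \dots,\ A|_{\mathrm{pos}(e_{n-1})},\ \emptyset .$$
All nodes outside these $N$ cells are labelled $1$.

A finite context filled with trees belongs to $W$ exactly if all these trees do. Hence
$$\langle P\rangle=\{e_n\mid n<N\text{ and }\Lambda_n\subseteq\langle A\rangle\}.$$
Assume that (i) fails. If $n<N$ is least with $e_n\notin\langle A\rangle$, then $\langle P\rangle=\Lambda_{n+1}$ and $\langle A\rangle=\Lambda_n$, so (ii) holds. If there is no such $n$, then $\langle A\rangle=\Lambda_N$, so (iii) holds.

Altogether, $P$ is one fixed finite context filled with constant trees and with subtrees of $A$ at fixed nodes. A DTDTT writes this context in its first step. In each hole, it then either writes a constant tree or walks to the required node and copies the subtree there. ∎

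**Proposition 11.** *The computable uniformization problem is $\Pi^1_2$-complete. The continuous and the Borel uniformization problems belong to $\Sigma^1_3$ and are hard for both $\Pi^1_2$ and $\Sigma^1_2$.*

*Proof.* Since regular relations are uniformly $\Pi^1_2$, it is a $\Pi^1_2$ condition that a given program computes a uniformizer. The class $\Pi^1_2$ is closed under the number quantifier over programs. Likewise, it is a $\Pi^1_2$ condition that a given real codes a continuous, or a Borel, uniformizer. Quantifying over the real gives $\Sigma^1_3$.

Emptiness of a given $\Pi^1_1$ set $B\subseteq\mathbb T$ is $\Pi^1_2$-complete. The relation $\{(x,y)\mid x\notin B\}$ has a computable uniformizer if $B$ is empty, and no uniformizer otherwise. The relation $\{(x,y)\mid y\in B\}$ has a constant uniformizer if $B$ is nonempty, and no uniformizer otherwise. Theorem 9 gives the lower bounds. ∎

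**Dependence on set theory.** For a $\Pi^1_1$ set $C\subseteq\mathbb T$, let $R_C$ be the regular specification that Theorem 9 assigns to
$$S_C=\{(x,y)\mid x\in C\iff y\text{ is a finite set}\}.$$

**Lemma 12.** *Let $C$ be a thin $\Pi^1_1$ set. If $C$ is countable, then $R_C$ has a continuous uniformizer. Otherwise, $R_C$ has no Borel uniformizer and its synthesis game is undetermined.*

*Proof.* The set $\mathrm{Fin}$ of finite sets of nodes is $\mathbf\Sigma^0_2$-complete under continuous reductions. The uniformizers of $S_C$ are exactly the reductions of $C$ to $\mathrm{Fin}$. A countable $C$ is in $\mathbf\Sigma^0_2$, so it has a continuous reduction. Conversely, a Borel reduction makes $C$ Borel, and then $C$ is countable because it is thin. By Theorem 9, it remains to show that In has no winning strategy for $R_C$.

Suppose that he has one. For $y\in\mathbb T$, let Out play $H(y,A)$ against it, where $A$ is the tree played by In. In round $n$, she reveals her next level if it is determined by $y{\upharpoonright}n$ and $A{\upharpoonright}n$, and passes otherwise. Since $H$ is continuous, she reveals every level. The resulting map $h\colon y\mapsto A^\circ$ is continuous.

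Out loses this play, so $(h(y),y)\notin S_C$ by Lemma 8(1). Thus $h^{-1}(C)=\mathbb T\setminus\mathrm{Fin}$. The set $Z=h(\mathbb T\setminus\mathrm{Fin})$ is an analytic subset of $C$, hence countable. But then $\mathbb T\setminus\mathrm{Fin}=h^{-1}(Z)$ is in $\mathbf\Sigma^0_2$, which contradicts the completeness of $\mathrm{Fin}$. ∎

**Proposition 13.** *There is a total regular specification for which ZFC proves the following statements equivalent:*

1. *it has a continuous uniformizer;*
2. *it has a Borel uniformizer;*
3. *its synthesis game is determined;*
4. *$\omega_1^L$ is countable.*

*If ZFC is consistent, these statements are independent of ZFC.*

*Proof.* Apply Lemma 12 to the set $C_1$ of Theorem 2. Statement 4 is false in $L$, and it is true in a forcing extension of $L$ that collapses $\omega_1^L$. ∎

The same lemma shows that the upper bound of Proposition 11 cannot be improved in ZFC.

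**Proposition 14.** *If $V=L$, the continuous and the Borel uniformization problems are $\Sigma^1_3$-complete.*

*Proof.* We use two standard facts [19], both uniform in indices.

- If $V=L$, then $\mathbb T$ has a well-order $\le_L$ of type $\omega_1$ such that $\Sigma^1_2$ is closed under the quantifier $\forall z\le_L x$.
- By the Kondô–Addison theorem, every $\Sigma^1_2$ subset of $\mathbb T$ is the injective projection of a $\Pi^1_1$ subset of $\mathbb T^2$.

Nonemptiness of a given $\Pi^1_2$ set $E\subseteq\mathbb T$ is $\Sigma^1_3$-complete. Consider the $\Sigma^1_2$ set
$$U=\{x\in C_1\mid z\notin E\text{ for all }z\le_L x\}.$$
If $E\neq\emptyset$, then $U$ lies in a proper initial segment of $\le_L$ and is countable. If $E=\emptyset$, then $U=C_1$ is uncountable.

Let $C$ be a $\Pi^1_1$ set that projects injectively onto $U$. A copy of the Cantor space in $C$ would project onto one in $C_1$, so $C$ is thin. Identify $\mathbb T^2$ with $\mathbb T$ computably. By Lemma 12, $R_C$ has a continuous uniformizer if $E\ne\emptyset$, and no Borel uniformizer otherwise. ∎

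In contrast, under projective determinacy a continuous uniformizer exists exactly if In has no winning strategy. This is a $\Pi^1_3$ condition, so the continuous problem is then not $\Sigma^1_3$-complete.

The existence of an implementation can even be a large cardinal hypothesis.

**Proposition 15.** *There is a total regular specification that has a continuous uniformizer if and only if $0^\sharp$ exists.*

*Proof.* Consider the Gale–Stewart game $G$ in which the first move of II chooses her role in the game of Theorem 3. That game is then played, after a dummy move if necessary. The payoff set of $G$ is a Boolean combination of $\Pi^1_1$ sets, and II has a winning strategy exactly if $0^\sharp$ exists.

Read a bit sequence $x=0^{a_0}10^{a_1}1\cdots$ as the sequence of moves $\bar x=(a_0\bmod2,\ a_1\bmod2,\dots)$. It is finite if $x$ has finitely many ones. Let $S$ contain $(x,y)$ if one of the following holds:

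- $\bar x$ is finite and $\bar y$ is at least as long as $\bar x$;
- both sequences are infinite, and II wins the play in which I plays $\bar x$ and II plays $\bar y$.

This relation is a Boolean combination of $\Pi^1_1$ relations. A winning strategy of II gives a continuous uniformizer of $S$: write zeros while waiting, and answer each completed move of $\bar x$ by completing a block of the right parity.

Conversely, let $f$ be a continuous uniformizer of $S$. Player II maintains a finite word $p$, initially empty. After the $n$-th move of I, she appends $1$ or $01$ to $p$ so as to encode this move. The sequence $f(p0^\omega)$ encodes at least $n$ moves. By continuity, she can append zeros to $p$ until these $n$ moves are the same for all infinite extensions of $p$. She plays the $n$-th of them.

In the limit, $p$ becomes a sequence $x$, and the play consists of $\bar x$ and $\overline{f(x)}$. As $(x,f(x))\in S$, player II wins. Theorem 9 completes the proof. ∎

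Reachability of a state is undecidable for counter machines [18]. Collecting Propositions 10, 11 and 13–15 therefore gives our main result.

**Theorem 16.** *The following holds for regular specifications over infinite trees, even for total ones.*

1. *The $\mathcal C$-uniformization problem is undecidable for every class $\mathcal C$ of Borel functions that contains the functions of all DTDTTs.*
2. *The computable uniformization problem is $\Pi^1_2$-complete.*
3. *The continuous and the Borel uniformization problems belong to $\Sigma^1_3$ and are hard for $\Sigma^1_2$ and $\Pi^1_2$. They are $\Sigma^1_3$-complete if $V=L$.*
4. *If ZFC is consistent, there is a specification for which continuous uniformizability, Borel uniformizability and determinacy of the synthesis game are independent of ZFC.*
5. *There is a specification that has a continuous uniformizer if and only if $0^\sharp$ exists.*

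## 5 Conclusion

We studied synthesis from regular specifications on infinite trees when the implementation is restricted only by computability or by topology. Decidability, sufficiency of finite memory and provable determinacy, which all hold for words, each fail. Decidable synthesis problems for trees must therefore restrict the specifications, or tie the implementation to the specification as origin semantics does.

Our specifications use the non-Borel language $W$. We do not know whether Borel uniformization is decidable for specifications given by deterministic parity tree automata or in weak MSO.

## References

1. S. Adams, A. S. Kechris. Linear algebraic groups and countable Borel equivalence relations. *J. Amer. Math. Soc.* 13, 2000.
2. A. Arnold, D. Niwiński. Continuous separation of game languages. *Fundam. Inform.* 81, 2007.
3. B. Bérard, B. Bollig, M. Lehaut, N. Sznajder. Parameterized synthesis for fragments of first-order logic over data words. *FoSSaCS*, 2020.
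4. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138, 1969.
5. A. Carayol, C. Löding. MSO on the infinite binary tree: choice and order. *CSL*, 2007.
6. A. Church. Logic, arithmetic and automata. *Proc. Int. Congress of Mathematicians*, 1962.
7. E. Filiot, S. Winter. Synthesizing computable functions from rational specifications over infinite words. *FSTTCS*, 2021.
8. O. Finkel. The complexity of infinite computations in models of set theory. *Log. Methods Comput. Sci.* 5, 2009.
9. O. Finkel. The determinacy of context-free games. *J. Symb. Log.* 78, 2013.
10. Y. Gurevich, S. Shelah. Rabin's uniformization problem. *J. Symb. Log.* 48, 1983.
11. L. Harrington. Analytic determinacy and $0^\sharp$. *J. Symb. Log.* 43, 1978.
12. M. Holtmann, Ł. Kaiser, W. Thomas. Degrees of lookahead in regular infinite games. *FoSSaCS*, 2010.
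13. F. Hosch, L. H. Landweber. Finite delay solutions for sequential conditions. *ICALP*, 1972.
14. A. S. Kechris. The theory of countable analytical sets. *Trans. Amer. Math. Soc.* 202, 1975.
15. A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
16. C. Löding, S. Winter. Uniformization problems for tree-automatic relations and top-down tree transducers. *MFCS*, 2016.
17. D. A. Martin. Measurable cardinals and analytic games. *Fund. Math.* 66, 1970.
18. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
19. Y. N. Moschovakis. *Descriptive Set Theory*, 2nd ed. Amer. Math. Soc., 2009.
20. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
21. J. Stern. Analytic equivalence relations and coanalytic games. *Patras Logic Symposion*, 1982.
22. S. Winter. Decision problems for origin-close top-down tree transducers (full version). arXiv, 2021.
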